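# Blowup rate and blowup profile for three-dimensional wave maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arbitrary singularities of corotational wave maps from $(1+3)$-dimensional Minkowski space into the three-sphere, with no smallness assumption. We prove that every singularity concentrates energy at the self-similar rate, with absolute constants. This gives the optimal lower bound for the growth of the critical Sobolev norm. We then show that a solution which has a limit along the backward lightcone converges to a single smooth self-similar profile or to the equator map. Finally, we characterize by a one-sided pointwise condition the singularities that are governed by the explicit solution of Shatah, Turok and Spergel.

## 1. Introduction

We consider wave maps $U:\mathbb R^{1,3}\to\mathbb S^3\subset\mathbb R^4$, that is, solutions of $\partial^\mu\partial_\mu U+(\partial^\mu U\cdot\partial_\mu U)U=0$, of the corotational form
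$$U(t,x)=\begin{pmatrix}\sin(u(t,|x|))\frac{x}{|x|}\\ \cos(u(t,|x|))\end{pmatrix}.$$
The angle $u=u(t,r)$ satisfies
$$\partial_t^2u-\partial_r^2u-\frac2r\partial_ru+\frac{\sin 2u}{r^2}=0. \tag{1.1}$$
We call $u$ smooth if $\psi=u/r$ is smooth as a radial function on $\mathbb R^5$. Then $\psi$ solves a semilinear wave equation on $\mathbb R^{1,5}$ with a smooth nonlinearity, and it can be continued as long as it stays locally bounded. Away from $r=0$, Eq. (1.1) is a one-dimensional wave equation with a Lipschitz nonlinearity. Hence smooth data at $t=0$ lead either to a global smooth solution or to a *blowup solution*. The latter means that there is a $T\in(0,\infty)$ such that $u$ is smooth on $\{t\ge0,\ t-r<T\}$ and $\psi$ is unbounded near $(T,0)$.

The basic example is the self-similar solution [20, 22]
$$u_*^T(t,r)=2\arctan\frac{r}{T-t}.$$
More generally, $f(\frac r{T-t})$ solves Eq. (1.1) if
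$$(1-\rho^2)(\rho^2f')'=\sin 2f, \tag{1.2}$$
and infinitely many solutions of Eq. (1.2) are smooth on $[0,1]$, see [1]. Bizoń, Chmaj and Tabor [2] conjectured on numerical grounds that large-data blowup is governed by $u_*^T$. The stability theory of $u_*^T$ confirms this for data close to those of $u^T_*$, and Donninger and Wallauch [9] measure the distance in the critical Sobolev norm. Here we ask what can be said about a singularity when nothing is assumed about the data.

Write $\partial U=(\partial_tU,\nabla U)$, let $\mathbb B^d_R$ be the ball of radius $R$ about $0\in\mathbb R^d$, and set
$$E(t,R):=\frac1{8\pi}\int_{\mathbb B^3_R}|\partial U(t,x)|^2dx=\int_0^R\Big[\tfrac12r^2\big((\partial_tu)^2+(\partial_ru)^2\big)+\sin^2u\Big]dr .$$
Our first result determines the rate of every singularity.

**Theorem 1.1.** *There is an absolute constant $c>0$ such that the following holds. For every blowup solution there is an $R_*>0$ with*
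$$cR\le E(t,R)\le 33R\qquad\text{whenever }0<T-t\le R\le R_* .$$
*Furthermore,*
$$\liminf_{t\to T}\frac{\|\partial U(t,\cdot)\|^2_{H^{1/2}(\mathbb B^3_1)}}{|\log(T-t)|}\ge c .$$

The second result shows that the existence of a profile is decided by one function of one variable, the trace of $u$ on the backward lightcone.

**Theorem 1.2.** *Every blowup solution satisfies exactly one of the following.*

1. *There is a solution $f\in C^\infty([0,1])$ of Eq. (1.2) with $f(0)=0$ and $|f(1)|=\frac\pi2$ such that $u(t,(T-t)\rho)\to f(\rho)$ as $t\to T$, uniformly for $\rho\in[0,1]$. Moreover, $\|\partial U(t,\cdot)\|_{L^\infty(\mathbb B^3_{T-t})}\lesssim(T-t)^{-1}$.*
2. *As $t\to T$, $u(t,(T-t)\rho)$ converges to an odd multiple of $\frac\pi2$, locally uniformly for $\rho\in(0,1]$.*
3. *The function $t\mapsto u(t,T-t)$ has no finite limit as $t\to T$, and $\sin 2u(t,T-t)$ takes both signs in every interval $(T-\delta,T)$.*

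The third result identifies the singularities that are governed by $u_*^T$.

**Theorem 1.3.** *There is an absolute constant $\delta_0>0$ such that the following are equivalent for every blowup solution.*

*(a) Alternative 1 of Theorem 1.2 holds with $f(\rho)=2\arctan\rho$.*

*(b) $\displaystyle\limsup_{t\to T}\max_{0\le r\le T-t}u(t,r)\le\frac\pi2+\delta_0$ and $\displaystyle\liminf_{t\to T}u(t,T-t)\ge-\delta_0$.*

### 1.1. Discussion

**1.1.1. Supercriticality.** Energy conservation gives only $E(t,R)\lesssim1$. The upper bound in Theorem 1.1 gains the full power of $R$ by which the energy is supercritical. It is a scale-invariant a priori estimate, and its constant is independent of the data.

**1.1.2. Optimality.** The solution $u_*^T$ attains the order of all bounds in Theorem 1.1. In particular, up to a constant, no singularity makes the critical norm grow more slowly than $u_*^T$ does.

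**1.1.3. Regularity at the lightcone.** Eq. (1.2) has a continuum of solutions that are smooth at $\rho=0$ and have a singular derivative at $\rho=1$. By Theorem 1.2, none of them is the blowup profile of a smooth solution. No pointwise bound on the gradient is assumed in that theorem.

**1.1.4. Universality.** Condition (b) involves no derivatives and no closeness to a profile. It says that the map ends up essentially in the upper hemisphere and does not fold back over the pole along the lightcone. Up to the symmetry $u\mapsto-u$, every singularity of this kind is the one of Shatah, Turok and Spergel.

**1.1.5. What is not proved.** We do not exclude alternatives 2 and 3, and we do not prove the conjecture of [2] for generic data. Theorem 1.3 reduces that conjecture to the verification of (b). Note also that Theorem 1.1 concerns the local energy. In alternative 2, the supremum of the gradient grows faster than $(T-t)^{-1}$.

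### 1.2. Related results

The stability of $u_*^T$ was established in [4, 7], at critical regularity in [9], and without symmetry in [8]. These results are perturbative. The closest earlier result on general singularities of Eq. (1.1) is due to Dodson and Lawrie [6], who proved that the critical norm of a blowup solution is unbounded. Theorem 1.1 gives divergence along all times, at the sharp rate. Germain [11] relates the existence of smooth profiles to the instability of the equator map. In dimensions $d\ge7$, solutions that behave as in alternative 2 were constructed in [12]. In the energy-critical dimension $d=2$, general singularities are described in [21, 15].

For the focusing power nonlinearity, Merle and Zaag [18] determined the blowup rate in terms of local energy norms, up to the conformal exponent. Theorem 1.1 is the counterpart of their result for Eq. (1.1). Their proof rests on a Lyapunov functional in similarity coordinates. That functional diverges for Eq. (1.1), whose scaling is superconformal. For superconformal powers, the upper bounds known to us are not sharp [13, 17] or are conditional [16].

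### 1.3. Outline of the proof

- We use retarded coordinates, in which Eq. (1.1) becomes a transport equation along incoming light rays. This formulation is modelled on Christodoulou's [3]. Comparing two incoming rays, we find that the supremum $K$ of $r|(\partial_t+\partial_r)u|$ satisfies $K\le C+2\log(1+K)$. This inequality is the key new estimate. It yields the upper energy bound and the compactness of rescalings.
- We prove a Liouville theorem for limit solutions that are small far from the axis. As in the channel of energy method [10, 6], the behaviour at infinity forces a limit to be static. Together with a point selection in the style of Schoen [19], this gives regularity for small scale-invariant energy, and hence the lower bounds.
- A limit solution is determined by its data on the backward lightcone. If these are constant, it is self-similar. On the lightcone, the transport equation is an ordinary differential equation which provides a monotone quantity whenever $\sin2u$ has a sign. This leads to Theorem 1.2.
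- In the hemisphere, the instability of the equator map [14] rules out alternative 2, and an ODE argument identifies the profile. The theorem of [9] is used only at the end, to pass from $\delta_0=0$ to $\delta_0>0$.

## 2. Transformations and a priori estimates

### 2.1. Retarded coordinates

Let $u$ be a blowup solution. For $0\le s<T$ and $r\ge0$ we set
$$\varphi(s,r):=u(s+r,r),\qquad p:=r\partial_r\varphi,\qquad w:=r\partial_s\varphi,\qquad P:=\partial_r(r\varphi)=\varphi+p .$$
The lines $s=\text{const}$ are the outgoing light rays. The incoming rays are the lines $s+2r=\text{const}$, and $D:=2\partial_s-\partial_r$ differentiates along them. Eq. (1.1) becomes
$$DP=-\frac{\sin2\varphi}{r}, \tag{2.1}$$
or, in integrated form,
$$P(s,r)=P(s-2h,r+h)-\int_0^h\frac{\sin2\varphi(s-2\sigma,r+\sigma)}{r+\sigma}\,d\sigma . \tag{2.2}$$
Since $\partial_rw=\partial_sP$, we also have
$$2w(s,r)=P(s,r)-\int_0^r\frac{\sin2\varphi(s,r')}{r'}\,dr' . \tag{2.3}$$

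Next, let
$$m(s,r):=\int_0^r\big(\tfrac12p^2+\sin^2\varphi\big)(s,r')\,dr' .$$
Energy conservation gives $E(t,R)=m(t-R,R)$ and $\partial_sm=w(p-w)$. Therefore,
$$\int_{s_1}^{s_2}\big(w-\tfrac12p\big)^2(s,r)\,ds=m(s_1,r)-m(s_2,r)+\frac14\int_{s_1}^{s_2}p^2(s,r)\,ds . \tag{2.4}$$
Moreover, $\partial_rm\ge0$ and $Dm=-\frac12(p-2w)^2-\sin^2\varphi\le0$, so that
$$m(s',r')\le m(s,r)\qquad\text{if }s'\ge s\text{ and }s'+2r'\le s+2r . \tag{2.5}$$

When $\varphi$ is small, we use the quantity that is transported by the linearization at $\varphi=0$, namely
$$\chi:=\partial_rP+\frac{2P}r=\frac1r\partial_r^2(r^2\varphi).$$
From Eq. (2.1) we obtain
$$D\chi=\frac{2\varphi-\sin2\varphi+4p\sin^2\varphi}{r^2},\qquad |D\chi|\le\frac{4\varphi^2(|\varphi|+|p|)}{r^2}. \tag{2.6}$$
For any $r_0\ge0$ we have
$$r^2\varphi=c_0(s)+c_1(s)r+\int_{r_0}^r(r-r')r'\chi\,dr',$$
with $c_0=c_1=0$ if $r_0=0$. Since $2\varphi+p=r^{-1}\partial_r(r^2\varphi)$, it follows that, for $r\geq r_0$,
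$$|\varphi|+|p|\le\frac{3|c_0|}{r^2}+\frac{4|c_1|}r+\frac4r\int_{r_0}^rr'|\chi|\,dr' . \tag{2.7}$$

### 2.2. The basic estimate

**Proposition 2.1.** *There are absolute constants $C_1=8,C_2,C_3,\dots$ with the following property. For every blowup solution and every $k\ge1$ there is an $R_k>0$ such that*
$$|\partial_r^k\varphi(s,r)|\le C_kr^{-k}\qquad\text{for }0\le s<T,\ 0<r\le R_k . \tag{2.8}$$

*Proof.* Let $\mathcal D:=\{0\le s<T,\ r\geq 0,\ s+2r\le3T\}$, and let $M$ be the maximum of $|\partial_rP(0,r)|$ for $r\le\frac32T$. Fix $T'<T$ and let $K$ be the maximum of $|p|$ on $\mathcal D\cap\{s\le T'\}$. Take a point $(s,r)$ in this set and let $0<r'<r$.

We apply Eq. (2.2) with $h=s/2$ at $(s,r)$ and at $(s,r')$. For each $\sigma$, the two integrands are evaluated on the same outgoing ray, and
$$|\varphi(s-2\sigma,r+\sigma)-\varphi(s-2\sigma,r'+\sigma)|\le K\log\frac{r+\sigma}{r'+\sigma}\le\frac{Kr}\sigma .$$
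Consequently,
$$\begin{aligned}|P(s,r)-P(s,r')|&\le Mr+\int_0^\infty\Big(\frac1{r'+\sigma}-\frac1{r+\sigma}\Big)d\sigma+\int_0^\infty\frac{2\min\{1,Kr/\sigma\}}{r+\sigma}\,d\sigma\\&\le Mr+\log\frac r{r'}+2\log(1+K)+2 .\end{aligned}$$
Since $p(s,r)=\frac1r\int_0^r[P(s,r)-P(s,r')]\,dr'$, we arrive at
$$|p(s,r)|\le Mr+3+2\log(1+K).$$
Taking the maximum bounds $K$ independently of $T'$. Thus, $K_1:=\sup_{\mathcal D}|p|$ is finite.

Now let $K_0:=\limsup_{r\to0}\sup_s|p(s,r)|$. Given $K>K_0$, choose $\delta>0$ such that $|p|\le K$ for $r\le2\delta$, and repeat the estimate for $r\le\delta$. The range $\sigma\ge\delta$ contributes at most $2K_1r/\delta$ to the last integral. Letting $r\to0$ and then $K\to K_0$, we obtain $K_0\le3+2\log(1+K_0)$. This implies $K_0<8$ and proves the case $k=1$.

Suppose that $r^j\partial_r^j\varphi$ is bounded on $\mathcal D$ and satisfies (2.8) for $1\le j\le k$. Then $r^{k+1}\partial_r^k(r^{-1}\sin2\varphi)$ is bounded on $\mathcal D$, and for small $r$ it is bounded by an absolute constant $A_k$. Differentiating Eq. (2.2) $k$ times in $r$ gives
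$$|\partial_r^kP|\le A_kr^{-k}+C(u,k)\qquad\text{on }\mathcal D .$$
The identity $\partial_r^kP=r\partial_r^{k+1}\varphi+(k+1)\partial_r^k\varphi$ completes the induction. $\square$

For each blowup solution we fix $R_0=R_0(u):=\min\{R_1,R_2,R_3,T/4\}$.

## 3. Limit solutions

### 3.1. Compactness and uniqueness

A *rescaling* is a function $(s,r)\mapsto\varphi(s_0+\lambda s,\lambda r)-j\pi$, where $\varphi$ comes from a blowup solution, $\lambda>0$ and $j\in\mathbb Z$. Its domain is the preimage of $[\frac T2,T)\times(0,R_0]$.

Let $I$ be an interval that is unbounded below. We say that a sequence of rescalings *exhausts* $I$ if the domains eventually contain $J\times(0,R]$ for every compact $J\subset I$ and every $R>0$. The underlying blowup solutions may vary along the sequence. We denote by $\mathcal L(I)$ the set of locally uniform limits on $I\times(0,\infty)$ of such sequences. By a diagonal argument, $\mathcal L(I)$ is closed under locally uniform convergence. The quantities $p,w,P,m,\chi$ are defined for these functions by the same formulas as before.

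**Lemma 3.1.** *Consider a sequence of rescalings that exhausts $I$, or a sequence in $\mathcal L(I)$. If it is bounded at one point, then a subsequence converges locally uniformly together with two $r$-derivatives and together with $m$.*

*Every $\varphi\in\mathcal L(I)$ satisfies (2.2) and (2.6), and it satisfies (2.8) for all $r>0$ and $k\le3$, where the case $k=3$ is a Lipschitz bound. Furthermore, $w(\cdot,r)\in L^2_{\rm loc}(I)$, and (2.4) holds with "$\le$" in place of "$=$".*

*Proof.* By (2.8) we have $0\le m\le33r$. Hence (2.4) gives $\|w(\cdot,r)\|^2_{L^2(s,s+h)}\lesssim r+h$, and therefore
$$|\varphi(s+h,r)-\varphi(s,r)|\lesssim(h/r)^{1/2}+h/r . \tag{3.1}$$
The convergence follows from (3.1), (2.8), the Arzelà–Ascoli theorem and interpolation. For $m$ we also use that the integrand is bounded. Eq. (2.2) passes to the limit and can be differentiated once in $r$, which gives (2.6) along each incoming ray. The last assertion follows by weak lower semicontinuity. $\square$

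The next lemma applies to elements of $\mathcal L(I)$, to constants in $\frac\pi2\mathbb Z$, and to
$$\varphi_*(s,r):=2\operatorname{arccot}(-1-s/r),\qquad s<0,$$
which is $u_*^0$ in retarded coordinates.

**Lemma 3.2.** *Let $\varphi_1,\varphi_2$ be continuous on $I\times(0,\infty)$ together with two $r$-derivatives. Assume that both satisfy (2.2) and $|p|+r|\partial_rP|\lesssim1$. Then each of the following conditions implies $\varphi_1=\varphi_2$.*

*(a) $I=(-\infty,0)$, and $\varphi_1=\varphi_2$ and $P_1=P_2$ on the ray $s+2r=0$.*

*(b) $\sup_s|\varphi_1(s,r)-\varphi_2(s,r)|=O(r^{-5/2})$ as $r\to\infty$.*

*Proof.* Let $z:=r(\varphi_1-\varphi_2)$, so that $\partial_rz=P_1-P_2$ and $|\partial_r^2z|\lesssim1/r$. If $\partial_rz$ tends to zero towards the past along the incoming ray through $(s,r)$, then (2.2) gives
$$|\partial_rz(s,r)|\le\int_0^\infty\frac{2|z(s-2\sigma,r+\sigma)|}{(r+\sigma)^2}\,d\sigma . \tag{3.2}$$

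(a) Write $v=s+2r$ and fix a point $(s_1,r_1)$. Consider the set where $s\le s_1$ and $v$ lies between $0$ and $s_1+2r_1$. On this set, $r\ge r_0:=\min\{r_1,|s_1|/2\}$. Integrating $\partial_r^2z$ from $v=0$ shows that $\partial_rz$ is bounded there and tends to zero as $s\to-\infty$. Thus (3.2) applies.

Let $h(v)$ be the supremum of $|\partial_rz|$ over $s\le s_1$ at fixed $v$. Then $|z|\le\frac12|\int_0^vh|$, and (3.2) yields $h(v)\le r_0^{-1}|\int_0^vh|$. By Gronwall's inequality $h=0$, and hence $z(s_1,r_1)=0$.

(b) For any $r_0>0$, the number $A:=\sup_{s,\,r\ge r_0}r^{3/2}|z|$ is finite, since $p_1$ and $p_2$ are bounded. By interpolation, $\partial_rz\to0$ uniformly as $r\to\infty$. Hence (3.2) gives $|\partial_rz|\le\frac45Ar^{-5/2}$ for $r\ge r_0$. Integrating from infinity, we find $A\le\frac8{15}A$, so $A=0$. $\square$

### 3.2. A Liouville theorem

From now on, $\eta:=\frac1{20}$.

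**Proposition 3.3.** *If $\varphi\in\mathcal L((-\infty,0])$ satisfies $|\varphi|\le\eta$ for $r\ge2$, then $\varphi=0$.*

*Proof. Step 1: Asymptotics.* For $r\ge2$, let
$$\omega(r):=\sup\{(|\varphi|+|p|)(s,r'):s\le0,\ r'\ge r\}\le9 .$$
Since $|\chi|\lesssim1/r$ for $r\ge2$, we may integrate (2.6) from infinity along incoming rays. This gives $|\chi|\le4\eta^2\omega(r)/r$. By (2.7) with $r_0=2$,
$$|\varphi|+|p|\le\frac Cr+\frac1{25r}\int_2^r\omega .$$
For $r'\ge r$ we have $\frac1{r'}\int_2^{r'}\omega\le\frac1r\int_2^r\omega+\omega(r)$. Therefore,
$$\omega(r)\le\frac Cr+\frac1{24r}\int_2^r\omega ,$$
and Gronwall's inequality yields $\omega(r)\lesssim r^{-23/24}$. Inserting this into (2.6), we obtain $|\chi|\lesssim r^{-7/2}$. Consequently,
$$r^2\varphi=A(s)+B(s)r+\int_r^\infty(r'-r)r'\chi\,dr'$$
with bounded continuous functions $A$ and $B$. Thus, uniformly in $s$,
$$\varphi=\frac Br+\frac A{r^2}+O(r^{-5/2}),\qquad P=-\frac A{r^2}+O(r^{-5/2}),\qquad\partial_rP=O(r^{-3}). \tag{3.3}$$
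By (2.2), $2\partial_sP=\partial_rP-r^{-1}\sin2\varphi$. We multiply by $r^2$, integrate in $s$ and let $r\to\infty$. The result is $A'=B$.

*Step 2: The radiation vanishes in the past.* By (3.3), the limit $m(s):=m(s,\infty)$ exists, is bounded, and satisfies $m(s)-m(s,r)\lesssim1/r$. As $r\to\infty$, we have $r\varphi\to B$ and $p\to0$ uniformly, while $w=\partial_s(r\varphi)$. Hence the energy inequality of Lemma 3.1 gives
$$\int_{s_1}^{s_2}B'(s)^2\,ds\le m(s_1)-m(s_2).$$
So $m(s)$ is nonincreasing and $B'\in L^2(-\infty,0)$. For each $h>0$ it follows that $A(s+h)-A(s)-hB(s)\to0$ as $s\to-\infty$. Since $A$ is bounded and $h$ is arbitrary, $B(s)\to0$ as $s\to-\infty$.

*Step 3: Conclusion.* Choose $s_n\to-\infty$ such that $A(s_n)\to A_\infty$ and $\varphi(s_n+\cdot,\cdot)\to\varphi_\infty\in\mathcal L((-\infty,0])$. By Step 2 and (3.3),
$$\varphi_\infty=A_\infty r^{-2}+O(r^{-5/2})$$
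uniformly in $s$. Lemma 3.2(b), applied to $\varphi_\infty$ and its translates, shows that $\varphi_\infty$ is independent of $s$.

In the variable $y=\log r$ we then have $\varphi_\infty''+\varphi_\infty'=\sin2\varphi_\infty$. The function $H:=\frac12(\varphi_\infty')^2-\sin^2\varphi_\infty$ satisfies $H'=-(\varphi_\infty')^2$, $H(+\infty)=0$ and $H\le32$. Thus $H\ge0$ and $H'\le-2H$, which gives $H(y)\le32e^{-2(y-y')}$ for all $y'<y$. Hence $H=0$ and $\varphi_\infty=0$.

It follows that $m(s_n)\to0$. By monotonicity, $m$ vanishes identically, and so does $\varphi$. $\square$

## 4. The blowup rate

### 4.1. Regularity for small energy

**Lemma 4.1.** *Let $\ell:J\to[0,\varepsilon]$ be a function on an interval, let $\ell(s_*)>0$, and let $N>0$. Then there is an $s\in J$ with $|s-s_*|\le N\varepsilon$ and $\ell(s)>0$ such that $\ell(s')\le2\ell(s)$ for all $s'\in J$ with $|s'-s|\le N\ell(s)$.*

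*Proof.* Start with $s=s_*$. Whenever some $s'$ violates the last inequality, replace $s$ by $s'$. The value of $\ell$ more than doubles at each step, so the process stops. The total displacement is bounded by a geometric sum, which is at most $N\varepsilon$. $\square$

**Proposition 4.2.** *There are absolute constants $\varepsilon_0,C>0$ such that the following holds for every blowup solution. If $\frac T2\le s_0<T$, $0<R\le R_0$ and $m(s_0,R)\le\varepsilon_0R$, then*
$$|\varphi(s,r)|+|p(s,r)|\le\frac{Cr}R\qquad\text{for }s_0+\tfrac R2\le s\le s_0+R,\quad s<T,\quad r\le\tfrac R2 .$$

*Proof.* We rescale to $s_0=0$ and $R=1$. All values of $s$ below are understood to precede the blowup time.

*Step 1: Smallness up to the axis.* By (2.5), $m(s,\frac12)\le\varepsilon_0$ for $0\le s\le1$. Let
$$\ell(s):=\sup\{r\le\tfrac12:\operatorname{dist}(\varphi(s,r),\pi\mathbb Z)\ge\eta\},$$
with $\ell(s)=0$ if the set is empty. Since $|p|\le8$, this distance is at least $\eta/2$ for $e^{-\eta/16}\ell(s)\le r\le\ell(s)$. Hence $\ell(s)\le C\varepsilon_0$.

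We claim that $\ell=0$ on $[\frac14,1]$ if $\varepsilon_0$ is small. Otherwise there are solutions $\varphi_n$, with $\varepsilon_0$ replaced by $\varepsilon_n\to0$, and points $s_n^*\in[\frac14,1]$ with $\ell_n(s_n^*)>0$. Apply Lemma 4.1 on $[0,s_n^*]$ with $N_n=\varepsilon_n^{-1/2}$. For large $n$ we obtain $s_n\ge\frac18$ such that $\lambda_n:=\ell_n(s_n)>0$ and $\ell_n\le2\lambda_n$ on $[s_n-N_n\lambda_n,s_n]$.

On the connected set $[-N_n,0]\times(2,\frac1{2\lambda_n}]$, the function $\varphi_n(s_n+\lambda_ns,\lambda_nr)$ stays within $\eta$ of a single value $j_n\pi$. We subtract this value and apply Lemma 3.1. The limit $\varphi\in\mathcal L((-\infty,0])$ satisfies $|\varphi|\le\eta$ for $r\ge2$ and $\operatorname{dist}(\varphi(0,1),\pi\mathbb Z)\ge\eta$. This contradicts Proposition 3.3 and proves the claim.

As $\varphi(s,0)=0$, we conclude that $|\varphi|<\eta$ for $\frac14\le s\le1$ and $r\le\frac12$.

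*Step 2: Linear vanishing.* Fix $s_1\le1$ and let $\Delta:=\{\frac14\le s\le s_1,\ s+2r\le\frac54\}$. The function $\mu:=s+2r-\frac14$ is constant along incoming rays, and $r\le\mu/2\le\frac12$ on $\Delta$. By smoothness,
$$\mathcal N:=\sup_\Delta(r\mu)^{1/2}|\chi|<\infty .$$
Since $r/\mu$ is nondecreasing along outgoing rays, (2.7) with $r_0=0$ gives
$$|\varphi|+|p|\le4\mathcal N(r/\mu)^{1/2}. \tag{4.1}$$
Each incoming ray in $\Delta$ meets $s=\frac14$ at radius $\mu/2$, where $|\chi|\le C/\mu$ by Step 1 and (2.8). Integrating (2.6) from there, we obtain
$$|\chi|\le\frac C\mu+32\eta^2\mathcal N(r\mu)^{-1/2}.$$
Thus $\mathcal N\le C+\frac2{25}\mathcal N$, and $\mathcal N$ is bounded by an absolute constant.

Now (4.1) and (2.6) give $|D\chi|\lesssim\mu^{-3/2}r^{-1/2}$. Hence $|\chi|\lesssim1/\mu$, and (2.7) gives $|\varphi|+|p|\lesssim r/\mu$. This is the assertion for $r\le\frac18$. For $\frac18\le r\le\frac12$ it follows from $|\varphi|+|p|\le9$. $\square$

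### 4.2. Proof of Theorem 1.1

Set $R_*:=\min\{R_0/2,1\}$, let $0<T-t\le R\le R_*$, and put $s:=t-R\geq T/2$. The upper bound $E(t,R)=m(s,R)\le33R$ follows from $|p|\le8$.

Suppose that $m(s,R)\le cR$. On $[\frac R2,2R]$, the functions $p(s,\cdot)$ and $\sin\varphi(s,\cdot)$ are Lipschitz with constant $C/R$. Their squared $L^2$ norms on $[\frac R2,R]$ are at most $2cR$. So both are $O(c^{1/3})$ at $r=R$, and for $0<\delta<1$,
$$m(s,(1+\delta)R)\le cR+C(c^{2/3}+\delta^2)\delta R .$$
We choose first $\delta$ and then $c$ so small that the right-hand side is at most $\varepsilon_0\delta R$. Both are absolute constants.

We have $s\le T-\delta R$ and $T+\delta R\le s+2(1+\delta)R$. Hence (2.5) gives $m(T-\delta R,\delta R)\le\varepsilon_0\delta R$. By Proposition 4.2, $u/r$ is bounded near $(T,0)$, which is a contradiction. This proves the lower bound.

Finally, Hardy's inequality in $H^{1/2}$ and Fubini's theorem yield
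$$\|\partial U(t,\cdot)\|^2_{H^{1/2}(\mathbb B_1^3)}\gtrsim\int_{\mathbb B_1^3}\frac{|\partial U(t,x)|^2}{|x|}\,dx\gtrsim\int_{T-t}^{R_*}\frac{E(t,R)}{R^2}\,dR\ge c\log\frac{R_*}{T-t}.$$
Decreasing $c$ completes the proof. $\square$

## 5. The blowup profile

### 5.1. Self-similar limits

We first collect what we need about Eq. (1.2). The family $f_a$ is the shooting family of [1].

**Lemma 5.1.** *For each $a\in\mathbb R$, Eq. (1.2) has a unique solution $f_a=a\rho+O(\rho^3)$ on $(0,1)$, and every solution that is $O(\rho)$ at $0$ is of this form. It is smooth at $0$ and extends continuously to $1$. Furthermore:*

*(a) The set $\{a:\cos f_a(1)=0\}$ is discrete.*

*(b) If $f_a\in C^1((0,1])$, $0\le f_a\le\frac\pi2$ and $f_a(1)=\frac\pi2$, then $f_a(\rho)=2\arctan\rho$.*

*Proof.* By variation of constants, the solutions that are $O(\rho)$ are those of
$$f(\rho)=a\rho+\frac13\int_0^\rho\Big(\frac\rho{\sigma^2}-\frac\sigma{\rho^2}\Big)\Big(\frac{\sin2f(\sigma)}{1-\sigma^2}-2f(\sigma)\Big)d\sigma .$$
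For small $\rho$, iteration gives a unique solution, which is analytic in $(\rho,a)$. On an interval $[\rho_0,1)$, Eq. (1.2) is equivalent to
$$f(\rho)=f(\rho_0)+\rho_0^2f'(\rho_0)\Big(\frac1{\rho_0}-\frac1\rho\Big)+\int_{\rho_0}^\rho\frac{\rho-\sigma}{\rho\sigma(1-\sigma^2)}\sin2f(\sigma)\,d\sigma .$$
The kernel is bounded for $\rho_0\le\sigma\le\rho\le1$. Hence this Volterra equation has a unique solution in $C([\rho_0,1])$. By the analytic implicit function theorem, $a\mapsto f_a(1)$ is real-analytic on $\mathbb R$. It vanishes at $a=0$, which proves (a).

For (b), write $f=f_a$ and note that $a>0$. We set
$$X:=\rho(1+\rho)f'-(1+\sin f-\cos f),\qquad Y:=\rho(1-\rho)f'-(\sin f+\cos f-1).$$
A direct computation with Eq. (1.2) gives
$$\rho(1-\rho)X'=-(1+\cos f+\sin f)Y,\qquad\rho(1+\rho)Y'=-(1+\cos f-\sin f)X .$$
Both brackets are nonnegative, since $0\le f\le\frac\pi2$. Near $0$, both $X$ and $-Y$ equal $a(1-\frac a2)\rho^2+O(\rho^3)$. If $a\ne2$, the system shows that $X$ and $-Y$ keep their common sign and are nondecreasing in modulus. This contradicts $Y(1)=0$. Hence $a=2$. $\square$

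A *blowup limit* is an element of $\mathcal L((-\infty,0))$ that is the limit of rescalings
$$\widetilde\varphi_n(s,r)=\varphi_n(T_n+\lambda_ns,\lambda_nr),\qquad\lambda_n/R_0(u_n)\to0,$$
where $u_n$ blows up at time $T_n$. The set of blowup limits is closed and invariant under scaling. We call the ray $s+2r=0$ the *lightcone*. In the region $s+2r\le0$ we use the variable $\rho:=r/(-s-r)\in(0,1]$, for which $r\partial_r=\rho(1+\rho)\partial_\rho$.

Let $\gamma(\tau)$ and $\Pi(\tau)$ be the values of $\varphi$ and $P$ at the point of the lightcone with $r=e^{-\tau}$. By (2.2) and (2.8),
$$\Pi'=-\sin2\gamma,\qquad|\Pi-\gamma|\le8 . \tag{5.1}$$
The same relations hold for large $\tau$ on the backward lightcone $s+2r=T$ of a blowup solution.

**Lemma 5.2.** *Let $\varphi=\lim\widetilde\varphi_n$ be a blowup limit that is constant on the lightcone. Then $\Pi$ is constant, and $\varphi=f(\rho)$ for $s+2r\le0$, where one of the following holds.*

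*(a) $f$ is constant and equal to an odd multiple of $\frac\pi2$.*

*(b) $f=f_a$ for some $a$, $|f(1)|=\frac\pi2$, and $\sin f\ne0$ on $(0,1]$. In this case, for every compact $J\subset(-\infty,0)$ and every $R>0$ there is a $C$ such that, for large $n$,*
$$|\widetilde\varphi_n|+|\widetilde p_n|\le Cr\qquad\text{on }J\times(0,R]. \tag{5.2}$$

*Proof.* Since $\gamma$ is constant and $\Pi$ is bounded, (5.1) shows that $\sin2\gamma=0$ and that $\Pi$ is constant. By Lemma 3.2(a), $\varphi(\lambda s,\lambda r)=\varphi(s,r)$ for all $\lambda>0$. Hence $\varphi=f(\rho)$ for $s+2r\le0$, where $f\in C^2((0,1])$ solves Eq. (1.2) and $\sin2f(1)=0$.

Theorem 1.1 gives $m(-2,1)\ge c$. So if $f$ is constant, it is not a multiple of $\pi$, and (a) holds.

Suppose that $f$ is not constant. The function
$$H:=\tfrac12\rho^2(1-\rho^2)(f')^2-\sin^2f$$
is bounded by (2.8) and satisfies $H'=-\rho(f')^2$. By ODE uniqueness, $f$ is not constant on any interval, so $H$ is strictly decreasing. Moreover, $\int_0^1(\rho f')^2\frac{d\rho}\rho<\infty$.

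By (2.8), the functions $\rho f'$ and $(\rho\partial_\rho)^2f$ are bounded and Lipschitz in $\log\rho$. Therefore both tend to zero as $\rho\to0$. By Eq. (1.2), $\sin2f\to0$, so $f$ has a limit $f(0)\in\frac\pi2\mathbb Z$. Now
$$-\sin^2f(0)=H(0)>H(1)=-\sin^2f(1).$$
This forces $f(0)\in\pi\mathbb Z$ and $\sin^2f(1)=1$. It also gives $H<0$ on $(0,1]$, so $\sin f\ne0$ there, and $|f(1)-f(0)|=\frac\pi2$.

In particular, $m(s,r)/r\to0$ as $r\to0$, locally uniformly in $s<0$. Given $J$, we can thus fix a small $\delta>0$ such that $\widetilde m_n(s-\delta,\delta)\le\varepsilon_0\delta$ for all $s\in J$ and all large $n$. Proposition 4.2 gives (5.2) for $r\le\delta/2$. The bound $|\widetilde p_n|\le8$ extends it to $r\le R$. Passing to the limit shows that $f=O(\rho)$. Hence $f(0)=0$ and $f=f_a$ for some $a$. $\square$

### 5.2. Proof of Theorem 1.2

Let $\gamma$ and $\Pi$ be the traces of $\varphi$ and $P$ on $s+2r=T$, so that $\gamma(\tau)=u(T-e^{-\tau},e^{-\tau})$. By (2.8) and (3.1), $\gamma$ is uniformly continuous for large $\tau$.

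Suppose that $\sin2\gamma\ge0$ for all large $\tau$, or that $\sin2\gamma\le0$ for all large $\tau$. Then $\gamma$ eventually stays in an interval of length $\frac\pi2$. By (5.1), $\Pi$ is eventually bounded and monotone, so $\sin2\gamma$ is integrable at infinity. Uniform continuity gives $\sin2\gamma\to0$, and therefore $\gamma$ converges. Thus, if $\gamma$ has no finite limit, alternative 3 holds. Alternatives 1 and 2 exclude each other, and both imply that $\gamma$ converges. It remains to show that one of them holds when $\gamma$ converges.

Assume this, and let $\varphi_\lambda(s,r):=\varphi(T+\lambda s,\lambda r)$. By Lemma 3.1, every sequence $\lambda_n\to0$ has a subsequence along which $\varphi_{\lambda_n}$ converges to a blowup limit. This limit equals $\lim\gamma$ on the lightcone, so Lemma 5.2 applies and provides a profile $f$. As the solution is fixed, the limit inherits (2.8) for every $k$. Hence $f$ is smooth at $\rho=1$.

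The limit points of $\Pi$ at infinity are exactly the numbers $f(1)+2f'(1)$ for the profiles $f$ that arise in this way. By Lemmas 5.1(a) and 5.2, there are only countably many such profiles. On the other hand, the limit points of the bounded continuous function $\Pi$ form an interval. So $\Pi$ converges. By Lemma 3.2(a), all subsequential limits coincide, and $\varphi_\lambda$ converges as $\lambda\to0$. In particular,
$$u(t,(T-t)\rho)\to f(\rho)\qquad\text{locally uniformly on }(0,1].$$

Case (a) of Lemma 5.2 is alternative 2. In case (b), estimate (5.2) and Eq. (2.3) give
$$|\varphi|+|p|+|w|\lesssim\frac r{T-s}\qquad\text{for }r\le T-s\text{ and }s\text{ close to }T .$$
This makes the convergence uniform on $[0,1]$. Since $r|\partial U|\lesssim|\varphi|+|p|+|w|$, it also gives the gradient bound in alternative 1. $\square$

### 5.3. Proof of Theorem 1.3

Let $\mathcal H$ be the set of blowup limits $\varphi=\lim\widetilde\varphi_n$ with the following two properties:

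- $\varphi\ge0$ on the lightcone;
- $\limsup_n\max_{\mathcal K}\widetilde\varphi_n\le\frac\pi2$ for every compact $\mathcal K\subset\{s<0,\ r\ge0,\ s+2r\le0\}$.

Note that $\mathcal K$ may meet the axis. The set $\mathcal H$ is invariant under scaling, and it is closed by a diagonal argument.

**Lemma 5.3.** *No element of $\mathcal H$ equals $\frac\pi2$ throughout $s+2r\le0$.*

*Proof.* Suppose that $\lim\widetilde\varphi_n$ is such an element. For $s\in[-2,-1]$, let
$$\ell_n(s):=\sup\{r\le\tfrac14:\widetilde\varphi_n(s,r)\le\tfrac\pi2-\eta\}.$$
Then $\ell_n>0$ because $\widetilde\varphi_n(s,0)=0$, and $\varepsilon_n:=\sup\ell_n\to0$. We apply Lemma 4.1 with $s_*=-\frac32$ and $N=\varepsilon_n^{-1/2}$, and rescale at the selected point $s_n$ by $\ell_n(s_n)$. By Lemma 3.1 we obtain $\varphi\in\mathcal L(\mathbb R)$ such that $z:=\frac\pi2-\varphi$ satisfies
$$z(0,1)=\eta,\qquad0\le z\le\eta\quad\text{for }r\ge2 .$$

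As a function of $t=s+r$ and $r$, $z$ is a continuous distributional solution of $\partial_t^2z-\Delta z=r^{-2}\sin2z$, where $\Delta=\partial_r^2+\frac2r\partial_r$. For $R\ge2$, let
$$\theta(r):=r^{-1/2}\sin\big(\tfrac12\log(r/R)\big)\quad\text{on }[R,e^{2\pi}R],$$
and $\theta:=0$ elsewhere. Then $\theta\ge0$, and $\Delta\theta\ge-\frac1{2r^2}\theta$ in the sense of measures. Since $\sin2z\ge\frac32z$ on the support of $\theta$, the function $y(t):=\int z\theta r^2dr$ satisfies
$$y''\ge\int\big(\sin2z-\tfrac12z\big)\theta\,dr\ge e^{-4\pi}R^{-2}y$$
in the sense of distributions on $\mathbb R$. Thus $y$ is nonnegative, bounded and convex. So it is constant, and the inequality forces $y=0$.

As $R\ge2$ was arbitrary, $z=0$ for $r\ge2$. By Lemma 3.2(b), $z$ vanishes identically. This contradicts $z(0,1)=\eta$. $\square$

**Proposition 5.4.** *Every element of $\mathcal H$ equals $\varphi_*$.*

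*Proof.* First let $\varphi\in\mathcal H$ be constant on the lightcone. This constant lies in $[0,\frac\pi2]$. By Lemmas 5.2 and 5.3, the profile is some $f_a$ with $f_a(1)=\frac\pi2$ and $0<f_a\le\frac\pi2$ on $(0,1]$. By Lemma 5.1(b), it equals $2\arctan\rho$. Hence $\Pi=\frac\pi2+2$, and $\varphi=\varphi_*$ by Lemma 3.2(a).

Now let $\varphi\in\mathcal H$ be arbitrary. Since $0\le\gamma\le\frac\pi2$, (5.1) shows that $\Pi$ is bounded and nonincreasing. Let $\Pi_\pm$ be its limits at $\pm\infty$. Along suitable sequences $\lambda\to0$ and $\lambda\to\infty$, the functions $\varphi(\lambda s,\lambda r)$ converge to elements of $\mathcal H$ for which $P$ equals $\Pi_+$ and $\Pi_-$, respectively, on the lightcone. By (5.1), these limits are constant on the lightcone. The first part of the proof gives $\Pi_+=\Pi_-=\frac\pi2+2$. So $\Pi$ is constant, hence so is $\gamma$, and the first part applies to $\varphi$. $\square$

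We now use the following consequence of the stability theorem of Donninger and Wallauch. Here $\psi_*^T:=u_*^T/r$.

**Theorem 5.5** ([9, Theorem 1.2]). *There is an $\varepsilon_*>0$ such that the following holds. If smooth radial data satisfy*
$$\|(\psi,\partial_t\psi)(0,\cdot)-(\psi_*^1,\partial_t\psi_*^1)(0,\cdot)\|_{H^{3/2}\times H^{1/2}(\mathbb B^5_2)}\le\varepsilon_*,$$
*then there is a $T'>0$ such that the solution is smooth on $\{0\le t<T',\ r\le T'-t\}$ and*
$$\int_0^{T'}\|\psi(t,\cdot)-\psi_*^{T'}(t,\cdot)\|^2_{L^{10}(\mathbb B^5_{T'-t})}\,dt<\infty . \tag{5.3}$$

*Proof of Theorem 1.3.* Clearly (a) implies (b). Suppose that the converse fails for every $\delta_0>0$. Then there are blowup solutions $u_n$ that satisfy (b) with $\delta_0=1/n$ and violate (a).

Choose $\lambda_n\le R_0(u_n)/n$ so small that, for $T_n-t\le n\lambda_n$,
$$\max_{r\le T_n-t}u_n(t,r)\le\frac\pi2+\frac2n,\qquad u_n(t,T_n-t)\ge-\frac2n .$$
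By Lemma 3.1, a subsequence of $\widetilde\varphi_n$ converges to an element of $\mathcal H$. By Proposition 5.4, the limit is $\varphi_*$. In particular, (5.2) holds.

We next improve the convergence. We omit the tilde and the index $n$. All bounds below are uniform in large $n$ on sets $J\times(0,R]$ as in (5.2).

By (5.2) and (2.8), $\chi$ and $\partial_r\chi$ are bounded for $r\ge1$. By (5.2) and (2.6), $|D\chi|\lesssim r$. Integrating along incoming rays from $r=1$ shows that $\chi$ is bounded, and hence so is $\partial_rp=\chi-(2P+p)/r$. Differentiating (2.6) now gives $|D\partial_r\chi|\lesssim1$. Therefore $\partial_r\chi$ and $\partial_s\chi=\frac12(D\chi+\partial_r\chi)$ are bounded as well. We have
$$\psi=\frac\varphi r=\int_0^1\vartheta(1-\vartheta)\chi(s,\vartheta r)\,d\vartheta .$$
It follows that $\psi$, $\partial_r\psi$ and $\partial_s\psi$ are bounded. After an integration by parts in $\vartheta$, so are $r\partial_r^2\psi$ and $r\partial_r\partial_s\psi$. Finally, differentiating Eq. (2.3) in $s$ yields
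$$2r^2\partial_s^2\psi=r(2\partial_s\psi+r\partial_r\partial_s\psi)-2\int_0^r\cos(2\varphi)\,\partial_s\psi\,dr'=O(r).$$

Thus the rescaled Cauchy data for $\psi$ at $t=s+r=-1$ are bounded in $H^2\times H^1(\mathbb B^5_2)$, and they converge pointwise for $r>0$ to the data of $\psi_*^0$. By Rellich's theorem they converge in $H^{3/2}\times H^{1/2}(\mathbb B^5_2)$. After a time translation, Theorem 5.5 applies for large $n$.

The time $T'$ in that theorem is the blowup time. It cannot be larger, because the solution is smooth in the backward lightcone of $(T',0)$. It cannot be smaller, because $\|\psi_*^{T'}(t,\cdot)\|^2_{L^{10}(\mathbb B^5_{T'-t})}\simeq(T'-t)^{-1}$, so that (5.3) fails for bounded $\psi$.

The integral in (5.3) is scale-invariant, and its part over $[T'-2\lambda,T'-\lambda]$ tends to zero as $\lambda\to0$. Together with the equicontinuity provided by (2.8) and (3.1), this gives
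$$u_n(t,(T_n-t)\rho)\to2\arctan\rho\qquad\text{as }t\to T_n,$$
locally uniformly on $(0,1]$. By Theorem 1.2, $u_n$ satisfies (a). This is a contradiction. $\square$

## References

[1] P. Bizoń, Equivariant self-similar wave maps from Minkowski spacetime into 3-sphere, *Comm. Math. Phys.* 215 (2000).

[2] P. Bizoń, T. Chmaj, Z. Tabor, Dispersion and collapse of wave maps, *Nonlinearity* 13 (2000).

[3] D. Christodoulou, The problem of a self-gravitating scalar field, *Comm. Math. Phys.* 105 (1986).

[4] O. Costin, R. Donninger, X. Xia, A proof for the mode stability of a self-similar wave map, *Nonlinearity* 29 (2016).

[5] T. Cazenave, J. Shatah, A. S. Tahvildar-Zadeh, Harmonic maps of the hyperbolic space and development of singularities in wave maps and Yang–Mills fields, *Ann. Inst. H. Poincaré Phys. Théor.* 68 (1998).

[6] B. Dodson, A. Lawrie, Scattering for radial, semi-linear, super-critical wave equations with bounded critical norm, *Arch. Ration. Mech. Anal.* 218 (2015).

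[7] R. Donninger, On stable self-similar blowup for equivariant wave maps, *Comm. Pure Appl. Math.* 64 (2011).

[8] R. Donninger, F. Moscatelli, Blowup stability of wave maps without symmetry, arXiv:2601.19516.

[9] R. Donninger, D. Wallauch, Optimal blowup stability for three-dimensional wave maps, arXiv:2212.08374.

[10] T. Duyckaerts, C. Kenig, F. Merle, Classification of radial solutions of the focusing, energy-critical wave equation, *Camb. J. Math.* 1 (2013).

[11] P. Germain, On the existence of smooth self-similar blow-up profiles for the wave-map equation, arXiv:0806.4148.

[12] T. Ghoul, S. Ibrahim, V. T. Nguyen, Construction of type II blowup solutions for the 1-corotational energy supercritical wave maps, arXiv:1704.05685.

[13] M. A. Hamza, H. Zaag, Blow-up results for semilinear wave equations in the superconformal case, *Discrete Contin. Dyn. Syst. Ser. B* 18 (2013).

[14] W. Jäger, H. Kaul, Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems, *J. Reine Angew. Math.* 343 (1983).

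[15] J. Jendrej, A. Lawrie, Soliton resolution for energy-critical wave maps in the equivariant case, *J. Amer. Math. Soc.* 38 (2025).

[16] F. Kaabi, Blow-up bounds under profile approximation for superconformal wave equations, arXiv:2610.26513.

[17] R. Killip, B. Stovall, M. Visan, Blowup behaviour for the nonlinear Klein–Gordon equation, *Math. Ann.* 358 (2014).

[18] F. Merle, H. Zaag, Determination of the blow-up rate for the semilinear wave equation, *Amer. J. Math.* 125 (2003); Determination of the blow-up rate for a critical semilinear wave equation, *Math. Ann.* 331 (2005).

[19] R. Schoen, Analytic aspects of the harmonic map problem, in *Seminar on Nonlinear Partial Differential Equations*, Springer, 1984.

[20] J. Shatah, Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model, *Comm. Pure Appl. Math.* 41 (1988). For other dimensions and targets, see [5].

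[21] M. Struwe, Equivariant wave maps in two space dimensions, *Comm. Pure Appl. Math.* 56 (2003).

[22] N. Turok, D. Spergel, Global texture and the microwave background, *Phys. Rev. Lett.* 64 (1990).
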